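\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}

\title{The width of the percolation threshold on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bond percolation on an $n$-vertex expander of bounded degree, and the threshold for having a component of size $cn$. Suppose that small sets have vertex growth at least $a$ and that the threshold is at least $\rho$, and put $\beta=\log a/\log(1/\rho)$. We prove that the threshold has width $O(n^{-\min\{\beta,1/2\}})$, with an extra logarithm when $\beta=1/2$. For every integer $a\ge2$ and every $\beta\neq1/2$ this is optimal up to a constant factor. On transitive expanders the width is $\Theta(n^{-1/2})$. We also prove exponential bounds on both sides of the threshold, and show that sharpness holds whenever the Cheeger constant is much larger than $1/\log n$, but can fail at that order.
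\end{abstract}

\section{Introduction}

When the edges of a large finite graph are kept independently with probability $p$, a component containing a fixed fraction of the vertices often appears abruptly as $p$ grows. For transitive graphs, general theorems such as that of Friedgut and Kalai (1996) explain this by symmetry. This paper asks how abrupt the transition must be when all that is known about the graph is an isoperimetric inequality.

Let $G=(V,E)$ have $n$ vertices. For $U\subset V$, let $\partial U$ be the set of edges with exactly one end in $U$. The \emph{Cheeger constant} of $G$ is the minimum of $|\partial U|/|U|$ over $0<|U|\le n/2$. We call $G$ a \emph{$(b,d)$-expander} if this constant is at least $b$ and all degrees are at most $d$. Let $G(p)$ be the percolated graph and $L(p)$ the size of its largest component. Fix $c\in(0,1)$ and define $p_\alpha$ by $\PP(L(p_\alpha)\ge cn)=\alpha$. The \emph{threshold} and, for $\alpha<1/2$, its \emph{width} are
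\[
p^*=p_{1/2},\qquad w_\alpha=p_{1-\alpha}-p_\alpha .
\]
Our starting point is the following result.

\begin{theo}[Benjamini, Boucheron, Lugosi and Rossignol (2012)]\label{th:old}
Every $(b,d)$-expander satisfies $w_\alpha\le C(\log n)^{-1/3}$, where $C=C(b,d,c,\alpha)$.
\end{theo}

Its authors expected a much smaller width, and pointed to the order $n^{-1/2}$ seen in random graphs. They also asked whether the probabilities on either side of $p^*$ decay exponentially, and whether expansion can be relaxed to $|\partial U|\ge b|U|^\theta$ with $\theta<1$.

Related work has mostly concerned the location, density and uniqueness of the giant component. Alon, Benjamini and Stacey (2004) proved that the second largest component has size at most $n^\omega$ for some $\omega<1$. Krivelevich, Lubetzky and Sudakov (2020) showed that $\omega$ may have to be close to $1$. They also found the density of the giant, with exponential error bounds, on regular expanders of high girth. Locality of the critical point and of the density is treated by Benjamini, Nachmias and Peres (2011) and by Alimohammadi, Borgs and Saberi (2023). Easo and Hutchcroft (2024) study uniqueness on transitive graphs, and Aldous (2016) proves concentration of the time at which a component of slightly sublinear size appears in a general graph. We know of no improvement of Theorem~\ref{th:old} for general expanders.

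The width turns out to be governed by the vertex expansion of small sets. Let $\overline U$ consist of $U$ and its neighbours. For $a>1$ and $\delta>0$, say that $G$ has \emph{growth $(a,\delta)$} if
\[
|\overline U|\ge\min\{a|U|,\delta n\}\qquad\text{for all }U\subset V .
\]
Given also $\rho\in(0,1)$, put
\[
\beta=\frac{\log a}{\log(1/\rho)},\qquad
\sigma_n=\begin{cases}n^{1-\beta}&\text{if }\beta<1/2,\\ n^{1/2}\log n&\text{if }\beta=1/2,\\ n^{1/2}&\text{if }\beta>1/2.\end{cases}
\]

\begin{theo}\label{th:main}
Let $G$ be a $(b,d)$-expander with growth $(a,\delta)$ and with $p^*\ge\rho$. There is $C=C(b,d,a,\delta,\rho,c,\alpha)$ such that, for $n$ large in terms of the same parameters,
\[
C^{-1}n^{-1/2}\le w_\alpha\le C\sigma_n/n .
\]
If $G$ is vertex-transitive, then $w_\alpha\le Cn^{-1/2}$ whatever the value of $\beta$.
\end{theo}

Every $(b,d)$-expander has growth $(1+b/d,1/2)$, and $p^*\ge1/(d-1)$ for large $n$ (Proposition~\ref{pr:super}). So the width is polynomially small on \emph{every} expander. It has order exactly $n^{-1/2}$ as soon as $a^2>d-1$. This covers the $d$-regular graphs whose nontrivial eigenvalues are at most $d^{3/4}$ in absolute value, where any $a<d^{1/2}$ is allowed (Tanner, 1984). It also covers Ramanujan graphs of degree $d\ge3$, where any $a<d/2$ is allowed (Kahale, 1995).

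For general expanders the order $n^{-1/2}$ is false, and $\beta$ is the correct exponent.

\begin{theo}\label{th:lower}
Let $a\ge2$ be an integer and $0<\rho<a^{-2}$, so that $\beta<1/2$. There are $d$, $c\in(0,1)$, $\kappa>0$ and arbitrarily large $(1,d)$-expanders with growth $(a,1/6)$ and $p^*\ge\rho$ such that $w_\alpha\ge\kappa n^{-\beta}$ for all $\alpha\le\rho/2$.
\end{theo}

The next two results answer the other two questions.

\begin{theo}\label{th:exp}
For every $s>0$ there is $\kappa=\kappa(b,d,c,s)>0$ such that, on every large $(b,d)$-expander, $\PP(L(p)<cn)\le e^{-\kappa n}$ for $p\ge p^*+s$, and $\PP(L(p)\ge cn)\le e^{-\kappa n}$ for $p\le p^*-s$.
\end{theo}

\begin{theo}\label{th:weak}
\textup{(i)} Along any sequence of $(b_n,d)$-expanders with $b_n\log n\to\infty$, we have $w_\alpha\to0$ for all $c$ and $\alpha$.

\textup{(ii)} There are $\kappa>0$ and arbitrarily large graphs of bounded degree with
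\[
|\partial U|\ge\kappa\min\{|U|,n/\log n\}\qquad\text{for all }|U|\le n/2,
\]
for which $w_\alpha\ge1/20$ when $c=2/3$ and $\alpha\le1/50$. In particular, no condition $|\partial U|\ge b|U|^\theta$ with $\theta<1$ implies a sharp threshold.
\end{theo}

The proof of Theorem~\ref{th:main} goes as follows. As in the proof of Theorem~\ref{th:old}, the mean of $L(p)$ has derivative of order at least $n$, so what is needed is a bound on the variance. We bound it by the sum of the squared sizes of the sets that are cut off from the giant component or hang from it by a single edge. To control these sets, we show that a giant is already present at $p^*-\eps$, and we condition on it. Expansion then provides a family of paths leading to it with small overlaps. A change of measure shows that a set from which many of these paths start is very unlikely to be attached by at most one edge.

Section~\ref{se:not} fixes notation, and Section~\ref{se:pend} contains the change of measure. Section~\ref{se:super} finds the giant below $p^*$. Theorems~\ref{th:main} and~\ref{th:exp} are proved in Section~\ref{se:main}, Theorem~\ref{th:lower} in Section~\ref{se:ex}, and Theorem~\ref{th:weak} in Section~\ref{se:weak}.

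Two points are left open. We do not know whether the logarithm is needed at $\beta=1/2$. Also, for noninteger $a$ and $\beta<1/2$, we have no matching example.

\section{Notation}\label{se:not}

The graphs $G(p)$ are coupled by giving the edges independent uniform labels and calling an edge \emph{open} at level $p$ if its label is at most $p$. We write $\cC(v)$ for the component of $v$, $L^{(i)}$ for the size of the $i$th largest component, and $Y_R(p)$ for the number of vertices in components of size at least $R$. The letters $C$ and $\kappa$ denote large and small positive constants that depend only on the fixed parameters and may change from line to line. Throughout, $n$ is large. We use without comment the Harris, van den Berg--Kesten and Efron--Stein inequalities, Russo's formula and Menger's theorem.

We shall need a ghost vertex, as in Aizenman and Barsky (1987). Add to $G$ a vertex $g$, joined to each vertex by an edge that is open with probability
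\[
h=n^{-1}\log^2n,
\]
independently of everything else and of $p$. Let $S(p)$ be the number of vertices of $G$ joined to $g$. Components of $G(p)$ never use ghost edges.

Suppose that, given the ghost edges, an event $A$ can be decided by examining at most $k$ edges of $G$, chosen adaptively. Then
\begin{equation}\label{eq:OS}
\Big|\frac{d}{dp}\PP_p(A)\Big|\le\sqrt{\frac{k}{p(1-p)}}
\end{equation}
(O'Donnell and Servedio, 2007). Indeed, the derivative equals $\EE[\mathbf 1_AM]/(p(1-p))$, where $M$ is the sum of $\mathbf 1_{\{e\text{ open}\}}-p$ over the examined edges, and $\EE M^2\le kp(1-p)$.

\section{Sets attached by at most one edge are small}\label{se:pend}

Consider, for now, any finite graph whose edges are open independently with positive probabilities, and a nonempty set $T$ of vertices. A nonempty set $K$ disjoint from $T$ is \emph{pendant} if the open edges inside $K$ connect it and at most one edge of $\partial K$ is open.

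If $v\nconn T$, then $\cC(v)$ is the largest pendant set containing $v$. If $v\conn T$, each pendant set containing $v$ is the component of $v$ after deleting one edge pivotal for $v\conn T$. These edges all lie on any given open path from $v$ to $T$, and the corresponding sets increase along the path. So they form a chain. Let $B_v$ be the largest pendant set containing $v$, or $\varnothing$ if there is none. If $u\in B_v$, then $B_u=B_v$. Thus maximal pendant sets are disjoint, and we put
\[
\Sigma_T=\sum_{v\notin T}|B_v|=\sum_{B\text{ maximal pendant}}|B|^2 .
\]

A \emph{route} is a walk that starts outside $T$ and stops at its first visit to $T$. We write $\gamma\cap\gamma'$ for the set of edges common to two routes. A finite family $\cP$ of routes, with repetitions allowed and with weights $\nu(\gamma)>0$, is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{\gamma'\in\cP:\,\gamma\cap\gamma'\ne\varnothing}\frac{\nu(\gamma')}{\PP(\gamma\cap\gamma'\text{ is open})}\le\frac12\qquad\text{for every }\gamma\in\cP .
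\end{equation}
Let $\pi(K)$ be the total weight of the routes starting in $K$. Paths with small overlaps are a classical way to produce connections; see Benjamini, Pemantle and Peres (1998). Here they bound the size of pendant sets.

\begin{prop}\label{pr:key}
For an admissible family, every $v\notin T$ and every $t>0$,
\[
\PP(\pi(B_v)\ge t)\le4e^{-t/8}.
\]
\end{prop}

\begin{proof}
Mark each route $\gamma$ independently with probability $\nu(\gamma)/\PP(\gamma\text{ open})$, which is at most $1/2$ by \eqref{eq:adm}. Call $\gamma$ \emph{active} if it is marked and open. This has probability $\nu(\gamma)$. For $\cF\subset\cP$, let $M(\cF)$ be the largest number of pairwise edge-disjoint active routes in $\cF$. For $\theta\in[0,1)$ put $z_\theta(\cF)=\EE\,\theta^{M(\cF)}>0$, with $0^0=1$. We first show that, for $\gamma\notin\cF$,
\begin{equation}\label{eq:ratio}
1-(1-\theta)\nu(\gamma)\le\frac{z_\theta(\cF\cup\{\gamma\})}{z_\theta(\cF)}\le1-\frac{(1-\theta)\nu(\gamma)}2 .
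\end{equation}
This step adapts the proof of Janson's inequality by Boppana and Spencer (1989). We have
\[
z_\theta(\cF)-z_\theta(\cF\cup\{\gamma\})=(1-\theta)\,\EE\big[\theta^{M(\cF)};\,M(\cF\cup\{\gamma\})>M(\cF)\big].
\]
The event on the right forces $\gamma$ to be active, so Harris' inequality bounds the expectation by $\nu(\gamma)z_\theta(\cF)$. For the other direction, let $\cF'$ consist of the routes in $\cF$ sharing no edge with $\gamma$, and let $D$ be the event that no route of $\cF\setminus\cF'$ is active. If $\gamma$ is active and $D$ holds, then $M(\cF)=M(\cF')$ and adding $\gamma$ increases $M$. Conditioning on $\gamma$ being active leaves a product measure. Under it, $M(\cF')$ keeps its law and $D$ has probability at least $1/2$, by \eqref{eq:adm}. By Harris' inequality, the expectation is at least $\nu(\gamma)z_\theta(\cF')/2\ge\nu(\gamma)z_\theta(\cF)/2$. This proves \eqref{eq:ratio}.

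For $K$ disjoint from $T$, let $\cP_K$ consist of the routes with no vertex in $K$, and put $R_\theta(K)=z_\theta(\cP_K)/z_\theta(\cP)$. From now on $\theta=3/4$. Multiplying the bounds \eqref{eq:ratio} and using $(1-x/4)^2\ge1-x/2$, we get
\begin{equation}\label{eq:R}
e^{\pi(K)/8}\le R_\theta(K)\le\sqrt{R_0(K)}\le\frac{1+R_0(K)}2 .
\end{equation}
If $\cC(x)=K$ is disjoint from $T$, no route meeting $K$ is open. Moreover, this event is independent of $M(\cP_K)$. Hence
\[
\sum_{K\cap T=\varnothing}\PP(\cC(x)=K)R_\theta(K)=\frac{\EE[\theta^{M(\cP)};x\nconn T]}{z_\theta(\cP)}\le1,
\]
and the same holds with $0$ in place of $\theta$. The first inequality of \eqref{eq:R} now gives
\begin{equation}\label{eq:fin}
\PP(v\nconn T,\ \pi(B_v)\ge t)\le e^{-t/8}.
\end{equation}
The last one shows that the sum above is at most $(\PP(x\nconn T)+1)/2$. Therefore, for every vertex $x$,
\begin{equation}\label{eq:half}
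\EE[\theta^{M(\cP)};x\conn T]\ge\tfrac12\,z_\theta(\cP)\,\PP(x\conn T).
\end{equation}

It remains to treat the event $H=\{v\conn T,\ \pi(B_v)\ge t\}$. Let $K\ni v$ be disjoint from $T$ with $\pi(K)\ge t$, and let $e\in\partial K$ have outer end $y$. Let $A_{K,e}$ be the event that $K$ is pendant, $e$ is open, and no smaller pendant set $K'$ with $v\in K'\subset K$ has $\pi(K')\ge t$. It depends only on edges touching $K$. By the chain property, $H$ is the disjoint union of the events
\[
H_{K,e}=A_{K,e}\cap\{y\conn T\text{ without using vertices of }K\}.
\]
On $A_{K,e}$ every open route meeting $K$ uses $e$, so $M(\cP)\le M(\cP_K)+1$. Apply \eqref{eq:half} to the graph with $K$ deleted and the admissible family $\cP_K$. By independence and \eqref{eq:R},
\[
\EE[\theta^{M(\cP)};H_{K,e}]\ge\frac\theta2\,z_\theta(\cP_K)\,\PP(H_{K,e})\ge\frac38\,e^{t/8}z_\theta(\cP)\,\PP(H_{K,e}).
\]
Summing over $(K,e)$ gives $\PP(H)\le\frac83e^{-t/8}$. Together with \eqref{eq:fin}, this proves the claim.
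\end{proof}

Pendant sets matter because they control the variance.

\begin{lemm}\label{le:var}
The number of vertices outside $T$ that are joined to $T$ has variance at most $|T^c|+\EE\Sigma_T$.
\end{lemm}

\begin{proof}
Let $u\ne v$ lie outside $T$. Suppose that both are joined to $T$, but not by edge-disjoint paths. By Menger's theorem, deleting a single open edge separates both from $T$. They then lie on the same side of this edge, so $u\in B_v$. The van den Berg--Kesten inequality gives
\[
\PP(u\conn T,\,v\conn T)\le\PP(u\conn T)\PP(v\conn T)+\PP(u\in B_v).
\]
Now sum over $u$ and $v$.
\end{proof}

We return to a $(b,d)$-expander. Fix $c_0>0$, let $|T|\ge c_0n$ and $p\ge1/(2d)$. The \emph{wired model} with parameters $(p,s)$ opens the edges outside $T$ with probability $p$, and those of $\partial T$ with probability at least $s$. It describes $G(p)$ conditionally on $T$ being a component of $G(q)$, with $s=p-q$. This use of two levels is familiar from work on supercritical sharpness, such as Diskin, Easo, Radhakrishnan, Sudakov and Tassion (2026). A route has exactly one edge in $\partial T$, so
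\begin{equation}\label{eq:overlap}
\PP(\gamma\cap\gamma'\text{ is open})\ge s\,p^{|\gamma\cap\gamma'|}.
\end{equation}
Write $r(v)=\dist(v,T)$ and $D_r=\{v:r(v)>r\}$. Since $|\partial D_r|\ge bc_0|D_r|$, we have $|D_{r-1}|\ge(1+bc_0/d)|D_r|$ for $r\ge1$. Hence
\begin{equation}\label{eq:depth}
|D_r|\le ne^{-\kappa r}.
\end{equation}

\begin{lemm}\label{le:geo}
Put $\lambda=1/(6d^2)$. There are $C,\kappa,\xi>0$, depending only on $b,d,c_0$, such that in the wired model:
\begin{enumerate}
\item[\textup{(a)}] $\EE|\{v\notin T:|B_v|>s^{-3/2}\}|\le Cns^\xi$;
\item[\textup{(b)}] $\PP(|B_v|\ge c_0n\text{ for some }v)\le4ne^{-\kappa sn}$;
\item[\textup{(c)}] $\|\Sigma_T\|_2\le Cs^{-1}\sum_{u\notin T}\lambda^{-r(u)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
From each $u\notin T$ take one shortest path to $T$, with weight $s\lambda^{r(u)}$. Each such path has at most one vertex at each distance from $T$. So at most $\sum_{i=1}^rd^{r-i}\le d^r$ paths of length $r$ share an edge with a given one. By \eqref{eq:overlap}, the sum in \eqref{eq:adm} is at most $\sum_{r\ge1}(2d^2\lambda)^r=1/2$. Thus Proposition~\ref{pr:key} applies with $\pi(u)=s\lambda^{r(u)}$.

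A set of size at least $k$ either has half of its vertices in $D_r$, or has $\pi$-weight at least $s\lambda^rk/2$. Maximal pendant sets of the first kind cover at most $2|D_r|$ vertices. For (a), take $k=s^{-3/2}$ and the largest integer $r$ with $\lambda^r\ge s^{1/4}$. The expectation is then at most $2ne^{-\kappa r}+4n\exp(-s^{-1/4}/16)\le Cns^\xi$. For (b), take $k=c_0n$ and a constant $r$ with $|D_r|<c_0n/2$. For (c), the Cauchy--Schwarz inequality gives
\[
\Sigma_T\le\sum_B\pi(B)\sum_{u\in B}\frac1{\pi(u)}\le\sum_{u\notin T}\frac{\pi(B_u)}{\pi(u)},
\]
and $\|\pi(B_u)\|_2\le C$.
\end{proof}

\section{Thresholds of giant components are strictly supercritical}\label{se:super}

To use the wired model near $p^*$, we need a giant component at a fixed distance below $p^*$. This is a finite counterpart of the absence of critical percolation on nonamenable graphs; see Aldous and Lyons (2007). We give a direct proof.

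\begin{prop}\label{pr:super}
There are $c_0,\eps,\kappa>0$, depending only on $b,d,c$, such that every large $(b,d)$-expander satisfies $p^*-3\eps\ge1/(2d)$, $1/(d-1)\le p^*\le1-2\eps$, and
\begin{gather}
\PP\big(L(p^*-3\eps)<c_0n\big)\le e^{-\kappa n},\label{eq:giant}\\
\frac d{dp}\EE L(p)\ge\kappa n\qquad\text{for }|p-p^*|\le\eps.\label{eq:slope}
\end{gather}
\end{prop}

We first record the sprinkling argument of Alon, Benjamini and Stacey (2004), in the form used by Krivelevich, Lubetzky and Sudakov (2020).

\begin{lemm}\label{le:spr}
On a $(b,d)$-expander, for $\eta\in(0,1)$, $R\ge1$ and $0\le q<q+s\le1$,
\begin{gather}
\PP\big(|Y_R(q)-\EE Y_R(q)|\ge\eta n\big)\le2\exp\big(-\eta^2n/(dR^2)\big),\label{eq:mcd}\\
\PP\big(L(q+s)<Y_R(q)-\eta n\big)\le2^{n/R}\exp\big(-\tfrac16b\eta n\,s^{3d/(b\eta)}\big).\label{eq:spr}
\end{gather}
\end{lemm}

\begin{proof}
One edge changes $Y_R$ by at most $2R$, so \eqref{eq:mcd} is the bounded differences inequality. For \eqref{eq:spr}, condition on $G(q)$. If the event occurs, the components of size at least $R$ can be split into two classes, each covering at least $\eta n/3$ vertices, that are not joined in $G(q+s)$. There are at most $2^{n/R}$ splittings. For each of them, $G$ contains at least $b\eta n/3$ edge-disjoint paths between the classes. At least half of these have length at most $3d/(b\eta)$. Each such path is open in $G(q+s)$ with probability at least $s^{3d/(b\eta)}$, independently of the others.
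\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:super}]
By Proposition~3.1 of Benjamini, Boucheron, Lugosi and Rossignol (2012), $p^*\le q_2$ for large $n$, where $q_2=q_2(b,d,c)<1$. Put $\varphi(p)=\EE S(p)/n$. Then $\varphi(p^*)\ge\frac c2(1-e^{-chn})\ge c/3$. At level $1/(2d)$, path counting gives $\EE|\cC(v)|\le2$, so $\varphi(1/(2d))\le2h$. Choose $q\in(1/(2d),p^*)$ with $\varphi(q)=c/6$. We show that $p^*-q$ is bounded below.

With target $\{g\}$, the single ghost edges with weights $h/2$ form an admissible family. So $\EE|B_v|\le C/h$ by Proposition~\ref{pr:key}, and $\Var S(q)\le Cn/h$ by Lemma~\ref{le:var}. Hence the set $T$ of vertices of $G$ joined to $g$ at level $q$ has size at least $cn/12$, except with probability $C/\log^2n$. Given $T$, the graph $G(q+s)$ follows the wired model with parameters $(q+s,s)$. In it, a vertex is joined to $g$ exactly when it is joined to $T$.

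Let $0<s\le(p^*-q)/2$ and $k=s^{-3/2}$. Let $\psi(p)$ be the expected fraction of vertices $v$ such that $v\conn g$ or $|\cC(v)|>k$ at level $p$. Lemma~\ref{le:geo}(a) gives
\[
\psi(q+s)\le\varphi(q+s)+Cs^\xi+C/\log^2n .
\]
By \eqref{eq:OS}, $\psi'\le C\sqrt k$ on $[q,p^*]$. Since $\varphi\le\psi$, and since we may assume $\xi\le1/4$,
\[
\varphi(q+2s)-\varphi(q+s)\le Cs^\xi+C/\log^2n .
\]
Sum this over $s=2^{-j}(p^*-q)$ for $1\le j\le\lceil\log_2n\rceil$. The part of $[q,p^*]$ left uncovered has length at most $1/n$, and $\varphi'\le C\sqrt n$ there by \eqref{eq:OS}. Therefore
\[
c/6\le\varphi(p^*)-\varphi(q)\le C(p^*-q)^\xi+C/\log n .
\]
So $p^*-q\ge4\eps$ for a constant $\eps>0$, which we take at most $(1-q_2)/2$.

Choose a constant $R$ for which the bound \eqref{eq:spr}, with $s=\eps$ and $\eta=c/16$, is exponentially small. A vertex in a component of size less than $R$ is joined to $g$ with probability at most $hR$. Thus $\EE Y_R(q)\ge(c/6-hR)n\ge cn/7$. Now \eqref{eq:mcd} and \eqref{eq:spr} give \eqref{eq:giant} with $c_0=c/16$. If $p^*$ were less than $1/(d-1)$, path counting would bound $\EE|\cC(v)|$ by a constant at level $p^*-3\eps$, contradicting \eqref{eq:giant}.

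Finally, opening a boundary edge of a largest component increases $L$. So Russo's formula gives $\frac d{dp}\EE L\ge b\,\EE\min\{L,n-L\}$. When $L\ge c_0n$, this minimum is at least $c_0$ times the number of isolated vertices. For $|p-p^*|\le\eps$, that number has mean at least $\eps^dn$. With \eqref{eq:giant}, this gives \eqref{eq:slope}.
\end{proof}

\section{Fluctuations of the giant component and the threshold width}\label{se:main}

Theorem~\ref{th:main} will follow from \eqref{eq:slope} and the next estimate.

\begin{theo}\label{th:var}
Under the assumptions of Theorem~\ref{th:main}, for all $p\in[p^*-1/\log n,1)$,
\[
\Var L(p)+\EE\big[L^{(2)}(p)^2\big]\le C\sigma_n^2 .
\]
If $G$ is vertex-transitive, $\sigma_n^2$ may be replaced by $n$.
\end{theo}

If $\beta>2/3$, we decrease $a$ so that $\beta=2/3$; this does not change $\sigma_n$. Thus we may assume $a\rho<1$. We keep $c_0$ and $\eps$ from Proposition~\ref{pr:super}. The next two lemmas concern the wired model with $|T|\ge c_0n$, $s=\eps$ and $p\ge\rho-1/\log n$.

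Shortest paths do not give the right exponent. We use instead paths that spread out at rate $a$.

\begin{lemm}\label{le:spread}
For every nonempty $A\subset V\setminus T$ there are $A'\subset A$ with $|A'|\ge|A|/2$ and an admissible family such that $\pi(u)\ge\kappa(|A|/n)^{1/\beta-1}$ for all $u\in A'$.
\end{lemm}

\begin{proof}
Put $n_t=a^t|A|$. Let $\ell$ be the largest integer $t\ge0$ with $n_t\le\delta n$, or $0$ if there is none. Then $\delta n/a<n_\ell\le n$ and $\ell\le C\log n$.

We build a Markov chain $X_0,\dots,X_\ell$, with $X_0$ uniform on $A$, that at each step stays put or crosses an edge, and whose laws satisfy $\mu_t(v)\le1/n_t$. Given $\mu_t$ with $t<\ell$, the growth assumption shows that, for every $U$,
\[
\mu_t(U)\le\min\{|U|/n_t,1\}\le|\overline U|/n_{t+1}.
\]
By the fractional form of Hall's theorem, the mass can be moved by at most one step so that no vertex holds more than $1/n_{t+1}$. Choose such a transport moving as little mass as possible. A vertex that sends mass away must then hold exactly $1/n_{t+1}$ afterwards, since otherwise it could keep more. So at most $n_{t+1}$ vertices send mass. Let $W_t$ be the union of the supports of $\mu_0,\dots,\mu_t$, with $W_t=\varnothing$ for $t<0$. Then $|W_{t+1}|\le|W_t|+dn_{t+1}$, whence $|W_t|\le Cn_t$.

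Fix an integer $J\ge1$. Call a trajectory $x=(x_0,\dots,x_\ell)$ of positive probability \emph{good} if
\[
r(x_\ell)\le J\qquad\text{and}\qquad x_t\notin W_{2t-\ell-J}\quad\text{for all }0\le t\le\ell .
\]
By \eqref{eq:depth}, the chain fails to be good with probability at most
\[
ne^{-\kappa J}/n_\ell+C\sum_{t\le\ell}a^{t-\ell-J}.
\]
This is at most $1/4$ for a suitable constant $J$. Let $A'$ be the set of $u\in A$ with $\PP(X\text{ good}\mid X_0=u)\ge1/2$. By Markov's inequality, $|A'|\ge|A|/2$.

Extend each good trajectory $x$ by a shortest path from $x_\ell$ to $T$. Stop the resulting walk at its first visit to $T$, and give this route the weight $\Lambda\,\PP(X=x)$, where $\Lambda$ is chosen below.

To check \eqref{eq:adm}, fix a good $x$, and let $Q$ be the vertex set of its extended walk before stopping. Let $x'$ be a good trajectory whose route shares an edge with that of $x$. There are two cases.
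\begin{itemize}
\item Some $x'_t$ lies in $Q$. For the last such $t\le\ell$, the routes share at most $t+J$ edges. Also $x'_t\in Q\setminus W_{2t-\ell-J}$. Since $x_i\in W_i$ for all $i\le\ell$, this set has at most $2(\ell+J-t)$ elements. For a given $t$, such trajectories have total probability at most $2(\ell+J-t)/n_t$.
\item No $x'_t$ lies in $Q$. Then the routes share at most $J$ edges, and $x'_\ell$ is within distance $J$ of $Q$. Such trajectories have total probability at most $C(\ell+1)/n_\ell$.
\end{itemize}
For $j\le\ell+J\le C\log n$ we have $p^j\ge\kappa\rho^j$. By \eqref{eq:overlap} and $a\rho<1$, the sum in \eqref{eq:adm} is therefore at most
\[
\frac{C\Lambda}{n_\ell}\Big(\ell+1+\rho^{-\ell}\sum_{t\le\ell}(\ell+J-t)(a\rho)^{\ell-t}\Big)\le\frac{C\Lambda}{n_\ell\rho^{\ell}}.
\]
So the family is admissible for $\Lambda=\kappa n_\ell\rho^\ell$. For $u\in A'$ we get $\pi(u)\ge\Lambda/(2|A|)=\kappa(a\rho)^\ell/2$. It remains to note that $a\rho=a^{1-1/\beta}$ and $a^\ell\le n/|A|$.
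\end{proof}

\begin{lemm}\label{le:sigma}
In the wired model, $\|\Sigma_T\|_2\le C\sigma_n^2$.
\end{lemm}

\begin{proof}
Put $A_0=V\setminus T$ and $A_{j+1}=A_j\setminus A_j'$, until nothing is left. The sets $A_j'$ partition $V\setminus T$, and $y_j=|A_j|/n$ satisfies $y_{j+1}\le y_j/2$. Let
\[
\Sigma^{(j)}=\sum_B|B\cap A_j'|^2=\sum_{v\in A_j'}|B_v\cap A_j'|,
\]
where $B$ runs over the maximal pendant sets. Proposition~\ref{pr:key} and Lemma~\ref{le:spread} give
\[
\|\Sigma^{(j)}\|_2\le ny_j\min\{ny_j,\,Cy_j^{1-1/\beta}\}.
\]
By Minkowski's inequality, first in $\ell^2$ over the sets $B$ and then in $L^4$,
\[
\|\Sigma_T\|_2^{1/2}\le\sum_j\|\Sigma^{(j)}\|_2^{1/2}\le C\sum_j\min\big\{ny_j,\ n^{1/2}y_j^{1-1/(2\beta)}\big\}.
\]
If $\beta>1/2$, the second entries sum to $O(n^{1/2})$. If $\beta=1/2$, there are $O(\log n)$ terms, each at most $n^{1/2}$. If $\beta<1/2$, use the first entry when $y_j\le n^{-\beta}$ and the second otherwise. Both series are dominated by geometric ones and are $O(n^{1-\beta})$.
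\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
Put $q=p^*-2\eps$, so that $p-q\ge\eps$. Call a component \emph{large} if it has at least $c_0n$ vertices. Let $T$ be a largest component of $G(q)$, and evaluate $\Sigma_T$ in $G(p)$. By \eqref{eq:giant},
\begin{equation}\label{eq:sumT}
\EE\Sigma_T^2\le1+\sum_{|T_0|\ge c_0n}\PP(T_0\text{ is a component of }G(q))\,
\EE\big[\Sigma_{T_0}^2\,\big|\,T_0\text{ is a component of }G(q)\big].
\end{equation}
The probabilities in this sum add up to at most $1/c_0$. So Lemma~\ref{le:sigma} gives
\begin{equation}\label{eq:ST}
\|\Sigma_T\|_2\le C\sigma_n^2 .
\end{equation}
The set $T$ lies in one component of $G(p)$, and all the other components are pendant. Hence $\sum_{i\ge2}(L^{(i)})^2\le\Sigma_T$, which proves the bound on $L^{(2)}$.

Next consider the graph with the ghost, at level $p$, and its maximal pendant sets for the target $\{g\}$. Given $G(p)$ and the ghost edges, each such set $B$ is a union of components of $G(q)$ with probability at least $1-q/p\ge\eps$. Indeed, at most one edge has to be closed at level $q$ for this to happen. Except with probability $O(n^{-2})$, the set $T$ carries two open ghost edges. In that case such a union $B$ cannot contain $T$. So it is disjoint from $T$, and is pendant for the target $T$ in $G(p)$. As these sets $B$ are pairwise disjoint, $\eps\,\EE\Sigma_{\{g\}}\le\EE\Sigma_T+C$. Lemma~\ref{le:var} now gives $\Var S(p)\le C\sigma_n^2$.

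To remove the ghost, put
\[
F=\EE[S(p)\mid G(p)]=\sum_iL^{(i)}\big(1-(1-h)^{L^{(i)}}\big).
\]
Then $\Var F\le\Var S(p)$ and $|F-L|\le h\Sigma_T+Le^{-hL}$. By \eqref{eq:ST}, \eqref{eq:giant} and $h\sigma_n\to0$, we have $\|F-L\|_2\le C\sigma_n$. Hence $\Var L\le C\sigma_n^2$.

Now let $G$ be transitive. It suffices to prove \eqref{eq:ST} with $\sigma_n^2=n$. Let $U_*$ be the union of the large components of $G(q)$. Condition on a large component of $G(p^*-3\eps)$, apply Lemma~\ref{le:geo}(b), and sum over that component as in \eqref{eq:sumT}. This shows that $G(q)$ has exactly one large component, except with probability $e^{-\kappa n}$. The diameter of $G$ is $O(\log n)$, so the exceptional event contributes a negligible amount below. Thus \eqref{eq:sumT}, Lemma~\ref{le:geo}(c) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:trans}
\EE\Sigma_T^2\le C+Cn\sum_u\EE\big[\lambda^{-2\dist(u,U_*)};\,U_*\ne\varnothing\big].
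\end{equation}
Let $A\subset V$ be nonempty and $k=\lceil(n/|A|)\log(2/c_0)\rceil$. The images of $A$ under $k$ independent uniform automorphisms leave on average at most $c_0n/2$ vertices uncovered. Fix $k$ images that do at least this well. If $U_*$ misses them all, it is empty. By Harris' inequality and \eqref{eq:giant},
\[
\PP(A\cap U_*=\varnothing)^k\le e^{-\kappa n},\qquad\text{so}\qquad\PP(A\cap U_*=\varnothing)\le e^{-\kappa|A|}.
\]
A ball of radius $r$ has at least $\min\{(1+b/d)^r,n/2\}$ vertices, and only radii $r=O(\log n)$ occur. So each expectation in \eqref{eq:trans} is bounded, and $\EE\Sigma_T^2\le Cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In the transitive case, read $n^{1/2}$ for $\sigma_n$. Since $\PP(L(p^*)\ge cn)=1/2$, Theorem~\ref{th:var} and Chebyshev's inequality give
\begin{equation}\label{eq:mean}
|\EE L(p^*)-cn|\le C\sigma_n .
\end{equation}
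Let $s=K\sigma_n/n$ for a constant $K$, so that $s\le1/\log n$ for large $n$. By \eqref{eq:slope},
\[
\EE L(p^*+s)\ge cn+(\kappa K-C)\sigma_n,\qquad \EE L(p^*-s)\le cn-(\kappa K-C)\sigma_n .
\]
If $K$ is large enough, Chebyshev's inequality gives $p^*-s\le p_\alpha$ and $p_{1-\alpha}\le p^*+s$. For the lower bound, \eqref{eq:OS} shows that $\PP(L(p)\ge cn)$ has derivative at most $C\sqrt n$ for $|p-p^*|\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
By monotonicity we may assume $s\le\eps$ and $p=p^*\pm s$. Use \eqref{eq:mean} with $a=1+b/d$ and $\rho=1/(d-1)$, together with \eqref{eq:slope}. There is a constant $\eta>0$ such that
\[
\EE L(p^*+s/2)\ge(c+3\eta)n,\qquad\EE L(p^*-s/2)\le(c-3\eta)n .
\]
Fix $R$ so that the bound \eqref{eq:spr}, for $\eta$ and $s/2$, is exponentially small. Since $Y_R\ge L-R$, \eqref{eq:mcd} gives $Y_R(p^*+s/2)\ge(c+\eta)n$ outside an event of exponentially small probability. Then \eqref{eq:spr} gives the first assertion. On the other side, \eqref{eq:spr} implies
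\[
\EE Y_R(p^*-s)\le\EE L(p^*-s/2)+\eta n+o(n)\le(c-\eta)n .
\]
As $L\ge cn$ forces $Y_R\ge cn$, \eqref{eq:mcd} gives the second assertion.
\end{proof}

\section{Expanders with a wide threshold}\label{se:ex}

We hide a small expander behind a subcritical forest, and join it to the rest of the graph by one extra edge. Combining supercritical and subcritical expansion to create a large second component is an idea of Krivelevich, Lubetzky and Sudakov (2020).

For every integer $A$ there is $D$ such that, for all large even $N$, some $D$-regular graph $H_N$ on $N$ vertices has Cheeger constant at least $A$ and growth $(A,1/2)$. This follows from the theorem of Friedman (2008) that random $D$-regular graphs have all nontrivial eigenvalues $O(\sqrt D)$, and from the usual spectral bounds on expansion.

Suppose that $H_N$ is a subgraph of a graph percolated with $p\ge\rho$. If $A$ is large in terms of $\rho$, then for every vertex $v$,
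\begin{equation}\label{eq:BS}
\PP\big(|\cC(v)\cap H_N|=k\big)\le200^{-k}\qquad(1\le k\le N/2).
\end{equation}
To see this, explore $\cC(v)$ as in Benjamini and Schramm (1996), testing only edges that lead to undiscovered vertices. On the event in \eqref{eq:BS}, at least $Ak$ edges of $H_N$ are tested, and at most $k$ of the tested edges of $H_N$ are open. This has probability at most $\PP(\mathrm{Bin}(Ak,p)\le k)\le2^k(1-\rho/2)^{Ak}$. In particular, with probability at least $0.99$, a given vertex of $H_N$ is joined to more than half of $H_N$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
\emph{The graph.} Fix $A\ge2a$ for which \eqref{eq:BS} holds. For large $\ell$, let $m$ be the largest even integer not exceeding $(a\rho)^{-\ell}/10$, and put $N=ma^\ell$. Take $m$ disjoint complete $a$-ary trees of depth $\ell$, with levels $V_0,\dots,V_\ell$. Let $V'$ be a set of $N$ new vertices and $Z=V_\ell\cup V'$. Add the following edges, discarding loops and repetitions:
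\begin{itemize}
\item a copy of $H_m$ on $V_0$, and a copy of $H_{2N}$ on $Z$;
\item after identifying both $V_\ell$ and $V'$ with the vertex set of $H_N$, the edges from each $x\in Z$ to the copy in $V'$ of its closed neighbourhood in $H_N$;
\item one edge $f$ from $V_0$ to $Z$, and a partial matching on $Z$, chosen below.
\end{itemize}
The degrees are bounded by a constant $d$, and $2N\le n\le3N$. Thus $n$ has order $\rho^{-\ell}$, and $m/n$ has order $a^{-\ell}$, that is, $n^{-\beta}$. In particular $m/\sqrt n\to\infty$.

Given $U$, write $U_1=U\setminus Z$ and $U_2=U\cap Z$. The set $\overline U$ contains the $a|U_1|$ children of $U_1$, and at least $\min\{A|U_2|/2,N/2\}$ vertices of $V'$. So the graph has growth $(a,1/6)$. To bound the Cheeger constant we may assume $|U_2|\le N$, replacing $U$ by its complement if necessary. Then $H_{2N}$ contributes at least $A|U_2|$ edges to $\partial U$, and the forest at least $a|U_1|-|U|$. Hence $|\partial U|\ge|U|$.

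\emph{The graph without its roots.} Let $G^\circ=G-V_0$, and let $L^\circ(p)$ be the size of the largest component of $G^\circ(p)$. Consider $p\in[\rho,\rho+m/n]$; the estimates in this step are uniform in the matching. Call a component of $G^\circ(p)$ \emph{major} if it contains more than half of $Z$. There is at most one.

Since $ap\le1/2+o(1)$, the components of the percolated forest are dominated by a subcritical branching process and have exponential tails. We count the vertices of $V'$ as forest components of size one. A component of $G^\circ(p)$ with at most $k$ vertices in $Z$, where $k\ge1$, is a union of at most $k$ forest components. Exploring these one after another dominates their sizes by independent variables. So $\PP(|\cC(v)|>Ck,\ |\cC(v)\cap Z|\le k)\le e^{-k}$. Together with \eqref{eq:BS}, this gives
\[
\PP(|\cC(v)|\ge k,\ \cC(v)\text{ is not major})\le Ce^{-\kappa k}.
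\]
Opening an edge raises $L^\circ$ by at most the size of a nonmajor component at one of its ends. The Efron--Stein inequality and Russo's formula therefore give
\begin{equation}\label{eq:circ}
\Var L^\circ(p)\le Cn,\qquad\frac d{dp}\EE L^\circ(p)\le Cn .
\end{equation}
For the same reason, adding one edge to $G^\circ$ raises $\EE L^\circ$ by at most $C$. Also $\EE L^\circ\ge1.98N$ by \eqref{eq:BS}. So, with probability tending to $1$, the largest component is major.

\emph{The matching.} Start with the empty matching, and pass to a subsequence along which $\EE L^\circ(\rho)/n$ converges, to $c'$ say. On average, at least $2N(1-\rho)^d$ vertices of $Z$ are isolated in $G^\circ(\rho)$. Now add a uniform perfect matching of $Z$. If a major component exists, each isolated vertex of $Z$ is joined to it by a new open edge with probability at least $\rho(N-d)/(2N)$. So some perfect matching raises $\EE L^\circ(\rho)$ by at least $2\eta n$, for a constant $\eta>0$.

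Put $c=c'+\eta\in(0,1)$. Add the edges of this matching one at a time, and stop as soon as $\EE L^\circ(\rho)\ge cn-m/3$. By \eqref{eq:circ}, there is $\kappa>0$ such that for all $p\in I=[\rho,\rho+\kappa m/n]$ we have $cn-m/3\le\EE L^\circ(p)\le cn-m/4$. Hence, uniformly in $p\in I$,
\[
\PP\big(cn-m/2<L^\circ(p)<cn\big)\to1 .
\]

\emph{The width.} Let $p\in I$. With probability at least $0.99^2\rho$, three independent events all occur: $f$ is open, its end in $Z$ lies in the major component, and its other end lies in a component of $H_m(p)$ of size greater than $m/2$. Therefore $\PP(L(p)\ge cn)\ge\rho/2$ for large $\ell$.

On the other hand, with probability at least $1-p-Np^\ell\ge0.65-o(1)$, the edge $f$ is closed and no tree has an open path from its root to a leaf. Then the only vertices joined to $V_0$ are those joined to their root in the forest, and their expected number is $O(m)=o(n)$. All other components of $G(p)$ are components of $G^\circ(p)$. So $\PP(L(p)\ge cn)<1/2$. For $\alpha\le\rho/2$ we conclude that $p_\alpha\le\rho$ and $p^*\ge\rho+\kappa m/n$, as required.
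\end{proof}

\section{Weaker isoperimetric conditions}\label{se:weak}

\begin{proof}[Proof of Theorem~\ref{th:weak}\,\textup{(i)}]
Suppose that $w_\alpha\not\to0$. Along a subsequence there is a fixed interval $[q,q+2s]\subset(0,1)$ on which $\alpha\le\PP(L(p)\ge cn)\le1-\alpha$. Take $R=n^{1/4}$. For every fixed $\eta$ we have $s^{3d/(b_n\eta)}=n^{-o(1)}$, so both bounds of Lemma~\ref{le:spr} tend to $0$. Since $Y_R(q)\ge cn$ with probability at least $\alpha$, \eqref{eq:mcd} gives $\EE Y_R(q)\ge(c-o(1))n$.

If $|\cC(v)|\ge cn$, some neighbour of $v$ lies in a component of $G(p)-v$ of size at least $(cn-1)/d\ge R$. This last event is independent of the edges at $v$. If it holds and $v$ is isolated, then opening a suitable edge at $v$ increases $Y_R$. Distinct vertices $v$ give distinct edges. By Russo's formula, on $[q,q+2s]$,
\[
\frac d{dp}\EE Y_R(p)\ge(1-p)^d\sum_v\PP(|\cC(v)|\ge cn)\ge(1-p)^dc\alpha n .
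\]
Thus $\EE Y_R(q+s)\ge(c+2\eta)n$ for a constant $\eta>0$. Lemma~\ref{le:spr} then gives $\PP(L(q+2s)\ge cn)\to1$, a contradiction.
\end{proof}

Two supercritical halves joined by a single edge give a coarse threshold; compare Section~3 of Aldous (2016). The point of the next construction is that a subcritical tube restores the isoperimetry without connecting the halves.

\begin{proof}[Proof of Theorem~\ref{th:weak}\,\textup{(ii)}]
Take two copies of $H_N$, with $A$ such that \eqref{eq:BS} holds for $p\ge1/20$. Put $\ell=\lceil2\log_2N\rceil$, and let $m$ be the largest even integer with $m\ell\le N/10$. Between the two copies place a row of $\ell$ cubic graphs on $m$ vertices, with Cheeger constants bounded below. This gives a row of $\ell+2$ \emph{blocks}. Join consecutive blocks by matchings of size $m$, and join the two copies of $H_N$ by one edge $f$. Then $2N\le n\le2.1N$.

Given $U$, call a vertex a \emph{minority} vertex if it lies in the smaller of the two parts into which $U$ cuts its block, ties being broken arbitrarily. The edges inside the blocks contribute to $\partial U$ at least $\kappa$ times the number of minority vertices. If all blocks have their majority on the same side, this gives $|\partial U|\ge\kappa\min\{|U|,|U^c|\}$. Otherwise two consecutive blocks have opposite majorities. Each of the $m$ edges between them lies in $\partial U$ or has a minority end, so $|\partial U|\ge\kappa m$. This is the required inequality.

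Let $p\in[1/20,1/10]$. The vertices of the middle blocks have degree $5$. So an open path crosses these blocks with probability at most $m(5p)^{\ell-1}\to0$. If there is no such path and $f$ is closed, then $L\le1.1N<2n/3$. Hence $\PP(L\ge2n/3)\le1/5$.

By \eqref{eq:BS} and Markov's inequality, with probability at least $0.89$ a given copy of $H_N$ has a component of size at least $0.9N$ containing the end of $f$. If this holds in both copies and $f$ is open, then $L\ge1.8N\ge2n/3$. Hence $\PP(L\ge2n/3)\ge0.89^2/20>1/50$. Therefore $p_\alpha\le1/20$ and $p_{1-\alpha}\ge1/10$ for all $\alpha\le1/50$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aizenman, M. and Barsky, D. J. (1987). Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} \textbf{108}.
\item Aldous, D. (2016). The incipient giant component in bond percolation on general finite weighted graphs. arXiv:1604.06741.
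\item Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12}.
\item Alimohammadi, Y., Borgs, C. and Saberi, A. (2023). Locality of random digraphs on expanders. \emph{Ann. Probab.} \textbf{51}.
\item Alon, N., Benjamini, I. and Stacey, A. (2004). Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} \textbf{32}.
\item Benjamini, I., Boucheron, S., Lugosi, G. and Rossignol, R. (2012). Sharp threshold for percolation on expanders. \emph{Ann. Probab.} \textbf{40}.
\item Benjamini, I., Nachmias, A. and Peres, Y. (2011). Is the critical percolation probability local? \emph{Probab. Theory Related Fields} \textbf{149}.
\item Benjamini, I., Pemantle, R. and Peres, Y. (1998). Unpredictable paths and percolation. \emph{Ann. Probab.} \textbf{26}.
\item Benjamini, I. and Schramm, O. (1996). Percolation beyond $\mathbb Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.} \textbf{1}.
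\item Boppana, R. and Spencer, J. (1989). A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A} \textbf{50}.
\item Diskin, S., Easo, P., Radhakrishnan, R. R., Sudakov, B. and Tassion, V. (2026). Supercritical sharpness of percolation. arXiv:2603.03257.
\item Easo, P. and Hutchcroft, T. (2024). Supercritical percolation on finite transitive graphs I: Uniqueness of the giant component. \emph{Duke Math. J.} \textbf{173}.
\item Friedgut, E. and Kalai, G. (1996). Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.} \textbf{124}.
\item Friedman, J. (2008). A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} \textbf{195}.
\item Kahale, N. (1995). Eigenvalues and expansion of regular graphs. \emph{J. ACM} \textbf{42}.
\item Krivelevich, M., Lubetzky, E. and Sudakov, B. (2020). Asymptotics in percolation on high-girth expanders. \emph{Random Structures Algorithms} \textbf{56}.
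\item O'Donnell, R. and Servedio, R. (2007). Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.} \textbf{37}.
\item Tanner, R. M. (1984). Explicit concentrators from generalized $N$-gons. \emph{SIAM J. Algebraic Discrete Methods} \textbf{5}.
\end{list}

\end{document}
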